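\documentclass[twocolumn,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Form-factor-independent spin relations and QCD upper limits for the $\gamma p\to\Lambda_b^0(5912)B^+$ and $\gamma p\to\Lambda_b^0(5920)B^+$ reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\gamma p\to\Lambda_b^0(5912)B^+$ and $\gamma p\to\Lambda_b^0(5920)B^+$ reactions have been proposed as a test of the molecular picture of these baryons. The existing $B^{(*)}$-exchange prediction for their sum, 7.6--21.7 pb at $W=13.6$ GeV, is controlled by a cutoff. We derive results that hold for arbitrary form factors. For an $S$-wave molecular doublet, gauge-invariant and parity-conserving amplitudes give $7.5<\sigma_{5920}/\sigma_{5912}\le8$ at every energy and angle, against 2 for a collinear scalar diquark. To limit the normalization we use the difference of the proton and neutron amplitudes. It receives no contribution from photon--gluon fusion and is bounded by the inclusive rate of $u\bar u\to b\bar b$. A helicity rule further restricts the share of $B$ relative to $B^*$. At leading power in $1/m_b$, without rescattering, and with a factor 3 allowed for radiative corrections, the exchange mechanism gives at most 0.52 pb for $W\le13.6$ GeV. This is 15--40 times below the existing prediction.
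\end{abstract}

\maketitle

\section{INTRODUCTION}

The narrow $P_c$ and $P_{cs}$ structures reported by LHCb~\cite{Pc} have renewed the interest in baryons with five valence quarks. Their decay products reveal their quark content. The question is harder for a state whose quantum numbers also allow three quarks.

The $\Lambda_b^0(5912)$ and $\Lambda_b^0(5920)$~\cite{LHCb} are states of this kind. They are usually assigned to a heavy-quark spin doublet with $J^P=1/2^-$ and $3/2^-$. Coupled-channel models generate them with large $N\bar B^{(*)}$ couplings~\cite{GR,Liang}, whereas a more recent analysis finds them to be mostly quark-model states~\cite{Nieves}.

Huang and Zhu~\cite{HZ} proposed to test the molecular picture by photoproduction at an electron--ion collider. To our knowledge, theirs is the only calculation of these reactions. It is dominated by $B^*$ exchange and uses a cutoff $\Lambda=m_{B^{(*)}}+\alpha\Lambda_{\rm QCD}$. At $W=13.6$ GeV and $\alpha=1.81$ $(1.38)$, their Sec.~III gives 16.4 (5.7) pb for the $\Lambda_b^0(5920)$ and 5.27 (1.86) pb for the $\Lambda_b^0(5912)$. The rates change by a factor 15 between $\alpha=1$ and 2. Exchange models of open-charm photoproduction also rely on adjustable form factors~\cite{charm}.

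Several related ideas are known. Hadronic models of charm production have been compared with inclusive data~\cite{LLK}, and ratios of cross sections have been found numerically to depend little on the cutoff~\cite{ratios}. The handbag approach describes exclusive charm production with model wave functions, and can give much smaller rates than hadronic models~\cite{handbag}. The hard process $\gamma q\to(\bar Qq)Q$ was calculated by Braaten, Jia and Mehen~\cite{BJM}.

Here we solve the exchange model for arbitrary vertex functions and identify observables from which the form factors cancel. We then bound the isovector amplitude in QCD. The bound needs no cutoff, molecular coupling, baryon wave function or large-$x$ gluon distribution. Section~\ref{sec:form} contains the derivations, Sec.~\ref{sec:res} the numerical consequences, and Sec.~\ref{sec:sum} a summary.

\section{THEORETICAL FORMALISM}\label{sec:form}

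We write the reaction as $\gamma(p_1)p(p_2)\to B^+(p_3)\Lambda_b^*(p_4)$, where $\Lambda_b^*$ is either baryon. Hyperfine splittings are neglected, with $m_B=5.279$ GeV and a common baryon mass $M=5.917$ GeV. Let $q=p_1-p_3$, $t=q^2$, and
\begin{equation}
\nu=W^2-m_p^2,\quad y=\frac{m_B^2-t}{\nu},\quad w=\frac{p_3\cdot p_4}{m_BM}.
\end{equation}
With $\bar y=1-y$, the transverse momentum in the center-of-mass (c.m.) frame is given by
\begin{equation}
p_T^2=-\bar y\,t-yM^2+y\bar y\,m_p^2 .\label{pT}
\end{equation}

\emph{Vertices.} We work in the baryon rest frame and let $\bm n$ be the direction of the proton. The exchanged pseudoscalar field $\phi$ and vector field $\bm V$ form the matrix $H=\phi+i\bm\sigma\cdot\bm V$, whose left index is the spin of the $b$ quark. The light degrees of freedom of the baryons have $j^P=1^-$ and carry a vector index $i$. Heavy-quark spin symmetry~\cite{IW} gives
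\begin{align}
{\cal M}^i&=\chi_b^\dagger\,H\,T^i\chi_p,\nonumber\\
T^i&=a_0\,n^i\,\bm\sigma\!\cdot\!\bm n+a_1(\sigma^i-n^i\,\bm\sigma\!\cdot\!\bm n).\label{amp}
\end{align}
Parity requires $T^i$ to be even in $\bm n$, so there are no other structures. We keep this form off shell, which defines the class of exchange models considered here. The functions $a_0$ and $a_1$ absorb the charge $e$, the propagator, the spinor normalization and all form factors. They are arbitrary and may be complex.

A pure $S$-wave vertex has $a_0=a_1$. Up to phases, it corresponds to
\begin{align}
{\cal L}=G\Big[&\sqrt3\,\bar\Lambda_{1/2}N\bar B+\tfrac1{\sqrt3}\bar\Lambda_{1/2}\gamma_5\gamma_\perp^\mu N\bar B^*_\mu\nonumber\\
&+2\bar\Lambda^\mu_{3/2}N\bar B^*_\mu\Big]+{\rm H.c.},\label{lag}
\end{align}
where $\gamma_\perp^\mu$ is the part of $\gamma^\mu$ orthogonal to $p_4$. The three normalized $S$-wave couplings are in the ratio $\sqrt3:1:2$, close to the values $4.6:3.0:5.7$ of Ref.~\cite{GR}. The first and third operators are those of Ref.~\cite{HZ}. In place of the second, that work has $\bar\Lambda\gamma^\mu N\bar B^*_\mu$, which conserves parity only for a $1/2^+$ baryon.

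For photon polarization $\epsilon$, the electromagnetic vertices give
\begin{equation}
V^\mu=g_+\varepsilon^{\mu\rho\lambda\kappa}p_{1\rho}\epsilon_\lambda q_\kappa,\qquad
\phi=2(p_3-yp_2)\cdot\epsilon .\label{fields}
\end{equation}
The $\gamma B^*B$ couplings are $g_+=1.308$ GeV$^{-1}$ for charged and $g_0=-0.745$ GeV$^{-1}$ for neutral mesons~\cite{HZ,Choi}. The field $\phi$ combines $B$ exchange, the convection current of the nucleon pole and a contact term in the standard way~\cite{DW}. Both $V$ and $\phi$ vanish for $\epsilon\to p_1$, so the amplitude is gauge invariant for any form factors. We omit the separately gauge-invariant magnetic part of the nucleon pole, whose form factor in Ref.~\cite{HZ} is below $5\times10^{-5}$.

\emph{Cross sections.} Decompose $\bm V=V_n\bm n+\bm V_\perp$. Let $X$, $Y$ and $Z$ be the sums of $|\bm V_\perp|^2$, $|V_n|^2$ and $|\phi|^2$ over photon polarizations. Equation~(\ref{fields}) gives
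\[
-\sum V\cdot V^*=\tfrac12g_+^2y^2\nu^2,\qquad
\sum|V^0|^2=\frac{g_+^2\nu^2p_T^2}{4M^2}.
\]
Moreover $q\cdot V=0$ implies $|V_n|=|V^0q^0|/|\bm q|$. Hence
\begin{align}
X+Y&=\tfrac14g_+^2\nu^2h,\qquad h=2y^2+p_T^2/M^2,\nonumber\\
Y&=\frac{g_+^2\nu^2p_T^2}{4M^2}\,\frac{(M^2-m_p^2+t)^2}{\lambda(M^2,m_p^2,t)},\quad Z=4p_T^2,\label{XYZ}
\end{align}
where $\lambda$ is the K\"all\'en function.

The spin-$1/2$ part of Eq.~(\ref{amp}) is $\sigma^iHT^i/\sqrt3$, where
\begin{align}
\sigma^iHT^i={}&(a_0+2a_1)\phi+i(a_0-2a_1)V_n\,\bm\sigma\!\cdot\!\bm n\nonumber\\
&-ia_0\,\bm\sigma\!\cdot\!\bm V_\perp .
\end{align}
The amplitudes with spin projection $\pm3/2$ on $\bm n$ are, up to phases, $\sqrt2a_1$ times the off-diagonal elements of $H$. The sum over all states follows from $T^iT^{i\dagger}=|a_0|^2+2|a_1|^2$, and the remaining cross section is obtained by subtraction. Using $d\sigma/dt=\sum|{\cal M}|^2/(64\pi\nu^2)$, we find
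\begin{align}
\frac{d\sigma_{5912}}{dt}&=\frac{|a_0|^2X+|a_0-2a_1|^2Y+|a_0+2a_1|^2Z}{96\pi\nu^2},\nonumber\\
\frac{d\sigma_{5920}^{\pm1/2}}{dt}&=\frac{|a_0|^2X+|a_0+a_1|^2Y+|a_0-a_1|^2Z}{48\pi\nu^2},\nonumber\\
\frac{d\sigma_{5920}^{\pm3/2}}{dt}&=\frac{|a_1|^2X}{16\pi\nu^2}.\label{three}
\end{align}
Their sum, denoted by $\sigma_p$, is
\begin{equation}
\frac{d\sigma_p}{dt}=\frac{g_+^2}{128\pi}\left(|a_0|^2+2|a_1|^2\right)h\,(1+\delta),\label{tot}
\end{equation}
with $\delta=Z/(X+Y)$.

The electric fraction $\delta$ is small everywhere. Evaluating the Gram determinant of $p_1,p_3,p_4$ in the c.m.\ and meson rest frames gives $p_T=yM\sqrt{w^2-1}\sin\chi$, where $\chi$ is the angle between the photon and the baryon in the latter frame. Since $\nu\ge62(w+1)$ GeV$^2$,
\begin{equation}
\delta\le\frac{16M^2}{g_+^2\nu^2}\frac{w^2-1}{w^2+1}
\le\frac{0.0852\,(w-1)}{(w+1)(w^2+1)}<0.0061 .\label{delta}
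\end{equation}
The last step uses $(w+1)(w^2+1)>14(w-1)$ for $w\ge1$.

\emph{Energy dependence.} Suppose that $a_0$ and $a_1$ depend on $t$ only, as in Ref.~\cite{HZ}, and put $\zeta=m_p/M$. At fixed $t$, the condition $p_T^2\ge0$ gives
\begin{align}
\frac{\partial h}{\partial y}&=4y-1+\frac t{M^2}+\zeta^2(1-2y)\nonumber\\
&\le\zeta^2\bar y-(1-2y)^2/\bar y .
\end{align}
The right side can be positive only if $y/\bar y>1-\zeta$. Together with $h\ge2y^2$, this gives
\[
\frac{\partial\ln h}{\partial\ln y}<\frac{\zeta^2}{2(1-\zeta)}<0.015 .
\]
Because $y\propto1/\nu$, the product $\nu^{0.015}h$ does not decrease with energy. The physical range of $t$ also grows with energy, since $\partial p_T^2/\partial y<0$. The magnetic part $\sigma_M$ of Eq.~(\ref{tot}), obtained by dropping $\delta$, therefore obeys
\begin{equation}
\sigma_M(\nu)\le(\nu'/\nu)^{0.015}\sigma_M(\nu'),\qquad\nu\le\nu' .\label{mono}
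\end{equation}
A limit at one energy thus extends down to threshold.

\emph{Isovector bound.} Let ${\cal M}_p$ and ${\cal M}_n$ be the amplitudes for $\gamma p\to\Lambda_b^*B^+$ and $\gamma n\to\Lambda_b^*B^0$. Since the baryon is an isoscalar, they have the form ${\cal M}_S\pm{\cal M}_V$. The Wigner--Eckart theorem then gives
\begin{equation}
{\cal M}_p-{\cal M}_n=e\,\epsilon_\mu\langle\Lambda_b^*B^0|\bar d\gamma^\mu u|p\rangle .\label{iso}
\end{equation}
Let $\sigma_\Delta(B)$ be the cross section formed from this amplitude, summed over both baryons, and define $\sigma_\Delta(B^*)$ likewise. Let $\sigma_{\rm inc}$ be the total $b\bar b$ cross section on the proton for a massless quantum coupled to $e\,\bar d\gamma^\mu u$. Every final state contributes positively, so
\begin{equation}
\sigma_\Delta(B)+\sigma_\Delta(B^*)\le\sigma_{\rm inc}.\label{pos}
\end{equation}
This holds for any production mechanism and any internal structure of the baryons.

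In the exchange model the neutron amplitude follows from $g_+\to g_0$ and $\phi\to0$, with the same $a_0$ and $a_1$. Thus
\[
\sigma_\Delta(B)\ge(1-g_0/g_+)^2\sigma_M=2.46\,\sigma_M ,
\]
and Eq.~(\ref{delta}) yields
\begin{equation}
\sigma_p\le0.41\,\sigma_\Delta(B)\le0.41\,\sigma_{\rm inc}.\label{limA}
\end{equation}
Here $a_0$ and $a_1$ may also depend on $W$, so Reggeized exchange is included.

The current in Eq.~(\ref{iso}) cannot attach to a $b$ quark, so photon--gluon fusion is absent from $\sigma_{\rm inc}$. In collinear factorization the leading process is the annihilation of a $\bar u$ in the current with a $u$ in the proton:
\begin{align}
\sigma_{\rm inc}&=K\int dx\,dz\,u(x)f(z)\,\hat\sigma,\label{fact}\\
\hat\sigma&=\sigma_0\,\rho\beta\left(1+\frac\rho2\right),\qquad\sigma_0=\frac{2\pi\alpha_s^2}{27m_b^2}.\nonumber
\end{align}
Here $\tau=4m_b^2/\nu$, $\rho=\tau/(xz)$, $\beta=\sqrt{1-\rho}$, and $\hat\sigma$ is the Born cross section~\cite{NLO}. The factor $K$ collects all corrections. For $W\le13.6$ GeV both momentum fractions exceed $0.49$, where sea quarks and gluons are small compared with the valence terms.

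We need two inputs at the scale $m_b$. The first is $xu(x)\le\frac94F_2^p(x)$. At $Q^2=20$ GeV$^2$ the leading term of the NMC fit~\cite{NMC} to $F_2^p$ equals $(1-x)^3$ within 5\% for $0.5\le x\le0.85$, and we use this form.

The second is $f(z)$, the nonsinglet quark distribution of a photon for unit quark charge. Its pointlike part has the moments $f_N=\int dz\,z^{N-1}f$ given by~\cite{Witten}
\begin{align}
f_N&=\frac{3\alpha_{\rm em}}{2\pi}\,\frac{N^2+N+2}{N(N+1)(N+2)}\,\frac{4\pi}{\beta_0\alpha_s(1+d_N)},\nonumber\\
d_N&=\frac{8}{3\beta_0}\Big[\sum_{j=1}^N\frac2j-\frac32-\frac1{N(N+1)}\Big].
\end{align}
With $\beta_0=25/3$ and $\alpha_s=0.215$, one finds $(N-1)f_N/\alpha_{\rm em}=1.00$, 1.05, 1.07 and 1.06 for $N=4$, 6, 8 and 12. These are nearly the moments of a constant $zf(z)$. We adopt $zf(z)=c=1.2\,\alpha_{\rm em}$, which leaves about 10\% for the hadronlike part. This corresponds to a contribution $\frac{34}{81}c=0.5\,\alpha_{\rm em}$ of $u$ and $d$ quarks to $F_2^\gamma$, the magnitude observed at LEP~\cite{OPAL}.

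The $z$ integral in Eq.~(\ref{fact}) is now elementary. With $\beta_x^2=1-\tau/x$,
\begin{align}
\sigma_{\rm inc}&\le\tfrac94Kc\,\sigma_0I(\tau),\nonumber\\
I(\tau)&=\int_\tau^1\frac{dx}x(1-x)^3\Big(\beta_x^3-\frac{\beta_x^5}5\Big).\label{inc}
\end{align}
Taking $\beta_x$ as the integration variable and expanding $(1-\beta_x^2/5)/(1-\beta_x^2)^4$ gives
\begin{align}
I(\tau)&=\sum_{k\ge0}c_k(1-\tau)^{k+11/2},\label{series}\\
c_k&=\Big[\tbinom{k+3}3-\tfrac15\tbinom{k+2}3\Big]\,{\rm B}(k+\tfrac52,4),\nonumber
\end{align}
where B is the Euler beta function. The first coefficients are 0.0277, 0.0405, 0.0457, 0.0474 and 0.0472.

\emph{Helicity rule.} Equation~(\ref{limA}) discards the $B^*$ term of Eq.~(\ref{pos}). That term can be calculated relative to the $B$ term under two assumptions.
\begin{enumerate}
\item The exclusive amplitude is taken at lowest order in $\alpha_s$ and leading power in $1/m_b$. The hard step is then $\bar u(p_1)u(p_2)\to\bar b(p_3)b(p_4)$, and the heavy quarks have the velocities of the final hadrons.
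\item The two color singlets, $\bar bd$ and $b$ with the proton remnant, do not rescatter. Rescattering is also absent in Ref.~\cite{HZ}.
\end{enumerate}

Take photon helicity $+1$, and quantize spins along the photon direction in the meson rest frame. The other helicity follows by parity. The photon-to-meson matrix element has no other preferred direction, so it conserves $J_z$. The emitted antiquark and the light cloud of the meson each have $J_z=\pm1/2$, hence both have $J_z=+1/2$. Annihilation then fixes the helicity of the $u$ quark.

The soft factors on the photon and proton sides are therefore common to $B$ and $B^*$. Summing over the two baryons amounts to summing over the $b$ spin. Since the cloud has spin up, the $B$ fraction $f_B$ is one half of the probability that the $\bar b$ has spin down.

For these helicities and a $\bar b$ spin vector $S$, the squared hard amplitude is proportional to
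\begin{align}
&(p_1\!\cdot p_3)(p_2\!\cdot p_4)+(p_1\!\cdot p_4)(p_2\!\cdot p_3)\nonumber\\
&\qquad+(p_1\!\cdot p_2)\left[m_b^2+m_b\,(p_2-p_1)\!\cdot S\right].\label{pol}
\end{align}
Spin up and spin down correspond to $S=\pm(m_bp_1/p_1\!\cdot p_3-p_3/m_b)$. Let $v$ be the c.m.\ velocity of the heavy quarks and $\theta$ the angle between the meson and the photon. At leading power,
\begin{align}
v^2&=\frac{w-1}{w+1},& y&=\tfrac12(1-v\cos\theta),\nonumber\\
r&\equiv\frac{m_b^2}{2p_1\!\cdot p_2},& \eta&\equiv y\bar y-r=\tfrac14v^2\sin^2\theta .
\end{align}
In units of $(p_1\!\cdot p_2)^2$, Eq.~(\ref{pol}) equals $1-2\eta\pm(2r/y-1+2y)$. For the lower sign this is $2\bar y\eta/y$, so
\begin{equation}
f_B=\frac{d\sigma_\Delta(B)}{d\sigma_\Delta(B)+d\sigma_\Delta(B^*)}=\frac{\bar y\,\eta}{2y(1-2\eta)} .\label{fB}
\end{equation}
The same ratio follows from the terms quadratic in the light-quark charge in Eqs.~(6) and (7) of Ref.~\cite{BJM}, which checks the derivation. It vanishes at threshold and in the forward direction.

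We now use $\bar y/y\le(1-v\cos\theta)^{-2}$, $\sin^2\theta/(1-v\cos\theta)^2\le(1-v^2)^{-1}$ and $\eta\le v^2/4$. They give
\begin{equation}
f_B\le\frac{v^2}{4(1-v^2)(2-v^2)}=\frac{w^2-1}{8(w+3)}\equiv f_{\max}.
\end{equation}
Combining this with Eqs.~(\ref{pos}), (\ref{limA}) and (\ref{inc}), we obtain our main limit,
\begin{equation}
\sigma_p\le0.41\,\frac{w^2-1}{8(w+3)}\,\frac94Kc\,\sigma_0\,I(\tau).\label{limB}
\end{equation}

\section{RESULTS}\label{sec:res}

We begin with the spin observables, which need none of the QCD inputs. For the $S$-wave molecular vertex, Eqs.~(\ref{three}) and (\ref{delta}) give
\begin{equation}
R=\frac{d\sigma_{5920}}{d\sigma_{5912}}=\frac8{1+9\delta},\qquad7.5<R\le8 .\label{R}
\end{equation}
This holds at all energies and angles, and hence for total cross sections. With the numerical couplings of Ref.~\cite{GR} in place of the symmetry values, $R$ lies between 6.9 and 7.3. The value in Ref.~\cite{HZ} is about 3.1.

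For the same vertex, the fraction of $\Lambda_b^0(5920)$ baryons with spin projection $\pm3/2$ on $\bm n$ is $3X/[4(X+Y)]$. It is exactly $3/4$ for photons polarized in the reaction plane, because $V^\mu$ is then normal to that plane. This value is also independent of how the longitudinal $B^*$ coupling is continued off shell.

A scalar $ud$ spectator moving collinearly with the proton carries no angular momentum along $\bm n$. In this limit of the three-quark picture $a_1=0$. Then $R=2$, the statistical ratio familiar from heavy-quark fragmentation~\cite{FP}, and the $\pm3/2$ states are absent. Intermediate cases can be read off from
\begin{equation}
\frac{|a_1|^2}{|a_0|^2+2|a_1|^2}=\frac{X+Y+Z}{2X}\,\frac{d\sigma^{\pm3/2}_{5920}}{d\sigma_p}.
\end{equation}
In contrast, the angular distribution (\ref{tot}) measures only the unknown function $|a_0|^2+2|a_1|^2$ and cannot separate the two pictures.

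We turn to the normalization. With $m_b=4.78$ GeV and $\alpha_s=0.215$, we have $\sigma_0=183$ nb and $\frac94c\sigma_0=3.61$ nb. Near threshold, at the scale $m_b$, the next-to-leading-order correction multiplies $\hat\sigma$ by~\cite{NLO}
\begin{equation}
1+\frac{\alpha_s}\pi\Big[\frac83\ln^2(8\beta^2)-\frac{41}3\ln(8\beta^2)-\frac{\pi^2}{12\beta}+20.45\Big].
\end{equation}
This is 2.3 at $\beta\simeq0.35$, the typical value for $W=13.6$ GeV. Part of the correction is already contained in the measured $F_2^p$. We adopt $K=3$. This is an allowance and not a derived bound, and all limits scale linearly with it.

\begin{table}[t]
\caption{Upper limits, for $K=3$, on $\sigma_{\rm inc}$ and on the exchange cross section $\sigma_p=\sigma_{5912}+\sigma_{5920}$. The last row corresponds to $\alpha=1$--2 at 12 GeV and $\alpha=1.38$--1.81 at 13.6 GeV.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
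$W$ (GeV)&12.0&13.0&13.6\\ \hline
$\tau$&0.639&0.544&0.496\\
$10^3I(\tau)$&0.192&0.855&1.65\\
$f_{\max}$&0.020&0.050&0.071\\
$\sigma_{\rm inc}$ (pb)&2.1&9.3&17.8\\
$\sigma_p$ from Eq.~(\ref{limA}) (pb)&0.85&3.8&7.3\\
$\sigma_p$ from Eq.~(\ref{limB}) (pb)&0.017&0.19&0.52\\
$\sigma_p$ of Ref.~\cite{HZ} (pb)&1.85--27.6&--&7.6--21.7
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the limits. By Eq.~(\ref{mono}), the entry at 13.6 GeV extends to all lower energies for any $t$-dependent form factors. The extra factor is below 1.006 and is covered by the rounding in Eq.~(\ref{limA}). Thus
\begin{equation}
\sigma_{5912}+\sigma_{5920}\le0.52\ {\rm pb}\times\frac K3,\qquad W\le13.6\ {\rm GeV}.\label{final}
\end{equation}
For $S$-wave molecules and $K=3$, this means $\sigma_{5920}\le0.47$ pb and $\sigma_{5912}\le0.062$ pb.

The two predictions of Ref.~\cite{HZ} exceed Eq.~(\ref{final}) by factors of 15 and 42. Accommodating them would require $K\simeq44$ and $K\simeq125$. The quoted cross sections scale as $\alpha^{3.9}$, so the limit corresponds to $\alpha\lesssim0.7$. The weaker Eq.~(\ref{limA}), which does not use the helicity rule, gives $\alpha\lesssim0.8$ at 12 GeV.

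The main uncertainties are the following. Lowering $m_b$ by 0.1 GeV raises the limits by 37\% at 13.6 GeV and by 63\% at 12 GeV. A power correction adding $\Lambda_{\rm QCD}/m_b\simeq0.1$ to $\sqrt{f_B}$ would raise Eq.~(\ref{final}) to about 1 pb, and the 0.017 pb entry by a factor 3. Equation~(\ref{fact}) also assumes quark--hadron duality, which is less secure at 12 GeV than at 13.6 GeV. For this reason Eq.~(\ref{final}) uses QCD only at the higher energy, 2.7 GeV above the open-bottom threshold.

Two consequences do not depend on the exchange model. First, the triangle inequality relates the proton and neutron cross sections. Under the assumptions of the helicity rule, at 13.6 GeV and for $K=3$,
\begin{equation}
\left(\sqrt{\sigma_p}-\sqrt{\sigma_n}\right)^2\le f_{\max}\,\sigma_{\rm inc}\le1.3\ {\rm pb}.
\end{equation}

Second, the direct coupling of the photon to the $b$ quark can be included through the full lowest-order amplitude for $\gamma u\to B^+b$. Its soft factors are the same as those of the isovector amplitude and cancel in the ratio. Equations~(6) and (7) of Ref.~\cite{BJM}, with $e_b=-1/3$ and $e_u/e_b=-2$, give
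\begin{align}
&\frac{d\sigma_p}{d\sigma_\Delta(B)+d\sigma_\Delta(B^*)}=\frac1{18(1-2\eta)}\nonumber\\
&\quad\times\Big[\frac{y^2}{\bar y^2}+\eta\,\frac{(1+2\bar y^2)^2-2y^2-2\eta(1+2\bar y)}{y\bar y^3}\Big].
\end{align}
We have $\eta/(y\bar y)\le v^2$ and
\[
\frac{(1+2\bar y^2)^2-2y^2}{\bar y^2}=2+4\bar y^2+\frac{4\bar y-1}{\bar y^2}\le10 .
\]
The ratio is therefore at most $(y^2/\bar y^2+10v^2)/[9(2-v^2)]$. With Eq.~(\ref{pos}), this mechanism gives at most 0.72 pb at 12 GeV, and at most 5 pb in the forward hemisphere at 13.6 GeV. Photon--gluon fusion in which all three valence quarks remain spectators is purely isoscalar, and our argument does not limit it.

Finally, we estimate the event rate. The equivalent photon flux between threshold and 13.6 GeV is about $(\alpha_{\rm em}/\pi)\ln(\nu_{\max}/\nu_{\min})\ln(Q^2_{\max}/Q^2_{\min})\simeq0.023$, taking 25 for the last logarithm. With 100 fb$^{-1}$, Eq.~(\ref{final}) allows about $1.2\times10^3$ produced events in this window. The chain $\Lambda_b\to\Lambda_c\pi$, $\Lambda_c\to pK\pi$ has a branching fraction of about $3\times10^{-4}$~\cite{PDG}, which leaves less than one event before any efficiency is applied.

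\section{SUMMARY}\label{sec:sum}

We have obtained the $B^{(*)}$-exchange cross sections for $\gamma p\to\Lambda_b^0(5912)B^+$ and $\gamma p\to\Lambda_b^0(5920)B^+$ in closed form for arbitrary vertex functions. An $S$-wave molecular vertex gives a ratio of rates between 7.5 and 8 and a strongly aligned $\Lambda_b^0(5920)$. A collinear scalar diquark gives the ratio 2 and no spin projection $\pm3/2$. These statements are exact for the amplitude (\ref{amp}).

The normalization is limited by an inclusive isovector cross section and by a helicity rule. The numerical limit relies on leading-power factorization, the neglect of rescattering, the stated parton distributions and $K=3$. It is 0.52 pb for the sum of both reactions at $W\le13.6$ GeV, independently of the form factors and molecular couplings. This lies 15--40 times below the earlier prediction, so $B^*$ exchange does not provide the rate on which the proposed collider measurement was based.

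\end{document}
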